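# Prescribing the Mahler and Koksma exponents of Laurent series over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ooto proved that for every rational $w>2D-1$ there are algebraic Laurent series over $\mathbb F_q$ with $w_1=w_1^*=\dots=w_D=w_D^*=w$. We replace $2D-1$ by the optimal threshold $D$. We also prescribe the exponents independently: every non-decreasing rational tuple $(\omega_1,\dots,\omega_D)$ with $\omega_n>n$ is attained by an algebraic series. Finally, we determine all sequences $(w_n(\xi))_{n\ge1}$ attained by transcendental series.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$, and give $F((1/T))$ the absolute value with $|T|=q$. The height $H(P)$ of $P\in F[T][X]$ is the largest absolute value of its coefficients. The height $H(\alpha)$ of an element algebraic over $F(T)$ is that of its primitive minimal polynomial. For $\xi\in F((1/T))$, the exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the $w$ for which
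$$0<|P(\xi)|\le H(P)^{-w},\qquad\text{respectively}\qquad 0<|\xi-\alpha|\le H(\alpha)^{-w-1},$$
has infinitely many solutions of degree at most $n$. If $\xi$ is not algebraic of degree at most $D$, the definition and Dirichlet's principle give
$$w_1(\xi)\le\dots\le w_D(\xi),\qquad w_n(\xi)\ge n\quad(n\le D).\tag{1}$$
An irrational $\xi$ is of *Class IA* if $\xi=M(\xi^{p^k})$ for some $k\ge0$ and some Möbius map $M\in\mathrm{GL}_2(F[T])$.

### Previous results

Schmidt [11] and Thakur [14] showed that every rational $w>1$ is the value of $w_1$ at an algebraic series, and Chen [5] controlled the degree. Ooto [9, Theorem 2.1] proved that, for rational $w>2D-1$ and infinitely many $k$, there is a Class IA series of degree $p^k+1$ with
$$w_1(\xi)=w_1^*(\xi)=\dots=w_D(\xi)=w_D^*(\xi)=w.\tag{2}$$
He also obtained transcendental solutions of (2) for all real $w\ge2D-1$ [9, Theorem 2.6], in analogy with a theorem of Bugeaud [4] on real numbers.

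Later, Ayadi and Ooto [1] computed the exponents of certain hyperquadratic continued fractions and found algebraic series with $w_n\ne w_n^*$. Ooto [10] constructed $T$-numbers. See Bell and Bugeaud [2] for the general theory. To my knowledge, the threshold $2D-1$ in (2) has not been lowered.

### New results

**Theorem A.** *Let $D\ge1$ and let $w>D$ be rational. For every sufficiently large $k$ there is a Class IA series of degree $p^k+1$ satisfying (2).*

**Theorem B.** *Let $\omega_1\le\dots\le\omega_D$ be rational numbers with $\omega_n>n$ for each $n$. For every sufficiently large $k$ there is an algebraic $\xi\in F((1/T))$ of degree $p^k$ with $w_n(\xi)=w_n^*(\xi)=\omega_n$ for $1\le n\le D$.*

**Theorem C.** *Let $(\omega_n)_{n\ge1}$ be a non-decreasing sequence with $n\le\omega_n\le\infty$. There is a transcendental $\xi\in F((1/T))$ with $w_n(\xi)=w_n^*(\xi)=\omega_n$ for all $n\ge1$.*

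By (1), the threshold $D$ in Theorem A cannot be lowered, and the tuples in Theorem B are dense in the region allowed by (1). The boundary cases $w=D$ and $\omega_n=n$ of these two theorems are not decided here.

Theorem C characterizes the sequences $(w_n(\xi))$ of transcendental series. It settles the case $w_n=w_n^*$ of the Laurent series analogue of the "Main Problem" in [3, Chapter 3]. In particular, $\limsup w_n(\xi)/n$ takes every value in $[1,\infty]$.

Ooto [9, Problem 2.4] asked for the values of $w_n$ at algebraic series. We obtain all the rational ones.

**Corollary D.** *The rational values of $w_n$ at algebraic Laurent series are exactly $0,1,\dots,n-1$ and the rationals $\ge n$.*

Indeed, a series of degree $j\le n+1$ has $w_n=j-1$, by (1) and Liouville's inequality [9, Lemma 3.18]. Every degree $j\ge2$ occurs, for instance for a root of $X^j+X=1/T$. Series of larger degree have $w_n\ge n$, and Theorem A supplies every rational value above $n$.

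### Method

We construct algebraic approximants at which no polynomial is unexpectedly small without vanishing (§4). We show that they can be placed close to any large set (§5), and that most nearby points inherit their properties (§3). Iterating gives Theorem C. Making the construction periodic under Frobenius gives Theorems A and B (§6).

Several ideas are borrowed. The maximal-ball argument in §3 is in the spirit of Sprindžuk [12] and Kleinbock–Margulis [6]. Section 4 uses the $p$-adic criterion for order sequences (see Stöhr–Voloch [13]), which we reprove in the form needed, and Kronecker substitution. The use of Frobenius-periodic series follows [7, 8, 11, 14].

## 2. Orders of vanishing

Put $x=1/T$, $K=F(x)$, $\mathcal O=F[[x]]$ and $\mathfrak m=x\mathcal O$. Let $v$ be the order at $x=0$. A *ball of level $m$* is a set $\gamma+x^m\mathcal O$. The *density* of a subset of a ball is its relative Haar measure.

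For $P\in F[x,X]$, "degree" means degree in $X$, and we put $h(P)=\deg_xP$. The minimal polynomial of an algebraic $\alpha$ is taken to be irreducible in $F[x,X]$. Its $x$-degree is written $h(\alpha)$, so that $H(\alpha)=q^{h(\alpha)}$.

If $Q\in\mathcal O[X]$ has a root $\alpha\in\mathfrak m$ and its coefficient of $X$ is a unit, then $\alpha$ is a simple root and
$$v(Q(\xi))=v(\xi-\alpha)\qquad(\xi\in\mathfrak m).\tag{3}$$

**Lemma 1.** *Let $\xi\in\mathfrak m$, $d\ge1$ and $2\le W\le\infty$. Suppose that:*

1. *$\limsup v(P(\xi))/h(P)\le W$ as $h(P)\to\infty$, over irreducible $P$ of degree between $1$ and $d$;*
2. *there are $\beta_i\ne\xi$ of degree at most $d$ with $h(\beta_i)\to\infty$ and $v(\xi-\beta_i)/h(\beta_i)\to W$.*

*Then $w_d(\xi)=w_d^*(\xi)=W-1$.*

*Proof.* The second condition gives $w_d^*\ge W-1$, and $w_d^*\le w_d$ always holds [9, Lemma 3.3]. Let $W<\infty$ and $\varepsilon>0$. Both $h(P)$ and $v(P(\xi))$ are additive on products, and $v(A)\le\deg A$ for $0\ne A\in F[x]$. So the first condition gives $v(P(\xi))\le(W+\varepsilon)h(P)+O(1)$ for all $P$ of degree at most $d$ with $P(\xi)\ne0$.

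If $P_0\in F[T][X]$ has height $q^h$, then $P=x^hP_0\in F[x,X]$ satisfies $h(P)\le h$ and $|P_0(\xi)|=q^{h-v(P(\xi))}$. Hence $w_d\le W-1$. ∎

For integers $d,h\ge1$, let $V(d,h)$ be the space of polynomials with $\deg_X\le d$ and $\deg_x<h$. It has dimension $(d+1)h$. For a power series $\gamma$ put
$$S_\gamma(d,h)=\{v(P(\gamma)):P\in V(d,h),\ P(\gamma)\ne0\}.$$
We also use these definitions over constant fields containing $F$. Intervals of orders are understood as sets of integers. Gaussian elimination gives
$$|S_\gamma(d,h)\cap[0,t)|=\text{rank of the map }P\mapsto P(\gamma)\bmod x^t\text{ on }V(d,h).\tag{4}$$
The *defect*
$$\operatorname{def}_\gamma(d,h)=\max S_\gamma(d,h)+1-|S_\gamma(d,h)|$$
counts the missing orders below the largest one.

If $\alpha$ has degree $n$ and $h(\alpha)=s$, counting the multiples of its minimal polynomial gives
$$|S_\alpha(d,h)|=\Delta_s(d,h):=(d+1)h-(d+1-n)_+(h-s)_+ .$$
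The value of $n$ will be clear from the context. As a function of real $(h,s)$, this expression is homogeneous of degree one, non-decreasing in both variables, and $(d+1)$-Lipschitz in $h$.

**Lemma 2.** *The set $S=S_\gamma(d,h)$ contains $[0,h)$ and is a union of at most $d+1$ intervals.*

*Proof.* The powers of $x$ give the first claim. For the second, $S_\gamma(d,h+1)$ contains $S\cup(S+1)$ and has at most $|S|+d+1$ elements. ∎

Fix $D$ and $0<\varepsilon\le1$. We call $\gamma\in\mathcal O$ **$\varepsilon$-good at $h$** if
$$v(P(\gamma))<(d+1+\varepsilon)h\qquad\text{for all }1\le d\le D\text{ and }0\ne P\in V(d,h).$$
We call it **$\varepsilon$-good at $h$ away from $\alpha$** if this holds for those $P$ with $P(\alpha)\ne0$. Both properties depend only on $\gamma$ modulo $x^{(D+2)h}$.

## 3. Most points of a ball

Let $G\ne0$ be a polynomial over $F((x))$ of degree at most $\nu$, where $\nu\ge1$, and let $B=\gamma+x^m\mathcal O$. Let $v_B(G)$ be the least valuation of a coefficient of $G(\gamma+x^mY)$. It is independent of the centre $\gamma$. If $B'\supset B$ has level $m-1$, then $v_{B'}(G)\le v_B(G)\le v_{B'}(G)+\nu$.

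If $\beta_i$ are the roots of $G$ in an algebraic closure, then for $y\in B$,
$$v(G(y))=v_B(G)+\sum_i\bigl(v(y-\beta_i)-m\bigr)_+ .$$
If the sum is at least $A>0$, one of its terms is at least $A/\nu$. Therefore
$$\{y\in B:v(G(y))\ge v_B(G)+A\}\ \text{ has density at most }\nu q^{-A/\nu}.\tag{5}$$
This bound is trivially true for $A\le0$.

**Lemma 3.** *Let $\mathcal V$ be a finite-dimensional $F$-space of polynomials over $F((x))$ of degree at most $\nu$. Let $t$ and $A\ge1$ be integers, and put $U_y=\{G\in\mathcal V:v(G(y))\ge t\}$. Call $y\in\mathfrak m$ exceptional if every $G\in U_y$ has $v(G(y))\ge t+A$, while some $G\in U_y$ has $v_{\mathfrak m}(G)<t$. The exceptional points have density at most $(\dim\mathcal V)\,\nu q^{1-A/\nu}$.*

*Proof.* For exceptional $y$, let $B_y$ be the largest ball containing $y$ such that $v_{B_y}(G)\ge t$ for all $G\in U_y$. It exists because small balls have this property, and it is strictly smaller than $\mathfrak m$. By maximality, some $G\in U_y$ has $v_{B_y}(G)<t+\nu$.

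Suppose that $y,z$ are exceptional, $\dim U_y=\dim U_z$, and $B_y\subset B_z$. Since $y\in B_z$, we have $U_z\subset U_y$. Hence $U_y=U_z$ and $B_y=B_z$.

So, for each fixed value of $\dim U_y$, the distinct balls $B_y$ are disjoint, and each determines $U_y$. For each such ball fix one $G$ as above. The exceptional points giving this ball and this dimension satisfy $v(G(y))\ge v_{B_y}(G)+A-\nu$. Apply (5), and sum over the balls and the dimensions. ∎

We use Möbius maps
$$M(Y)=\frac{\mu_1Y+\mu_2}{\mu_3Y+\mu_4},\qquad \mu_i\in\mathcal O,\quad\mu_4\in\mathcal O^\times,\quad\mu_1\mu_4\ne\mu_2\mu_3.\tag{6}$$
For $P\in V(d,h)$ put $P^M(Y)=(\mu_3Y+\mu_4)^dP(M(Y))$. The map $P\mapsto P^M$ is linear and injective, and $v(P^M(y))=v(P(M(y)))$ for $y\in\mathfrak m$.

**Proposition 4.** *Fix integers $D,r\ge1$ and $0<\varepsilon\le1$, and let $M$ be as in (6). There is a subset of $\mathfrak m$, whose density tends to $0$ as $H\to\infty$ uniformly in $M$, such that for $y\in\mathfrak m$ outside it, $\xi=M(y^r)$ satisfies the following for every $h\ge H$.*

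*(a) If $z\in M(\mathfrak m)$ and $\operatorname{def}_z(d,h)\le\varepsilon h/3$ for all $d\le D$, then $\xi$ is $\varepsilon$-good at $h$ away from $z$.*

*(b) If $M(\mathfrak m)$ is a ball of level $m$ and $h\ge3D(m+D)/\varepsilon$, then $\xi$ is $\varepsilon$-good at $h$.*

*Proof.* We may assume that $H$ is large. For each $d\le D$, $h\ge H$ and $0\le t<(D+2)h$, apply Lemma 3 to
$$\mathcal V=\{P^M(Y^r):P\in V(d,h)\},\qquad \nu=dr,\qquad A=\lfloor\varepsilon h/(2d+2)\rfloor .$$
Discard all exceptional points. Their total density is $O(\sum_{h\ge H}h^2q^{-ch})$, where $c>0$ and the implied constant are independent of $M$.

Let $y$ be a remaining point, and suppose that $0\ne P\in V(d,h)$ satisfies $v(P(\xi))\ge t_1:=\lceil(d+1+\varepsilon)h\rceil$. We claim that
$$\bigl|[0,v(P(z)))\setminus S_z(d,h)\bigr|>\varepsilon h/3\qquad\text{for every }z\in M(\mathfrak m).\tag{7}$$

The set $Z=[0,t_1)\setminus S_\xi(d,h)$ has at least $\varepsilon h$ elements. By Lemma 2 it is a union of at most $d+1$ intervals. So there is a largest $t$ with $[t,t+A)\subset Z$. At most $(d+1)A\le\varepsilon h/2$ elements of $Z$ are $\ge t$. Hence
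$$|S_\xi(d,h)\cap[0,t)|\le t-\varepsilon h/2 .$$

Let $R\in V(d,h)$ satisfy $v(R(\xi))\ge t$. Since $[t,t+A)\subset Z$ and $y$ is not exceptional, we have $v_{\mathfrak m}(R^M(Y^r))\ge t$. So all coefficients of $R^M$ have valuation at least $t-dr$, and $v(R(z))\ge t-dr$. This applies in particular to $R=P$. By (4), it also gives
$$|S_z(d,h)\cap[0,t-dr)|\le|S_\xi(d,h)\cap[0,t)|\le t-\varepsilon h/2 .$$
As $\varepsilon h/2-dr>\varepsilon h/3$, this proves (7).

If $P(z)\ne0$, the left side of (7) is at most $\operatorname{def}_z(d,h)$. This proves (a).

For (b), put $B=M(\mathfrak m)$. The leading coefficient of $P$ shows that $v_B(P)<h+dm$. By (5) with $A=d^2$, some $z\in B$ has $v(P(z))<h+dm+d^2$. Since $[0,h)\subset S_z(d,h)$, the left side of (7) is then at most $d(m+d)\le\varepsilon h/3$, a contradiction. ∎

## 4. Algebraic series with small defect

Fix $n\ge1$. Take independent indeterminates $\phi_2,\dots,\phi_n,f_1,\dots,f_s$ over $F$, and let $k_s$ be the field they generate. Put
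$$\phi(X)=X+\sum_{i=2}^n\phi_iX^i,\qquad f(x)=\sum_{j=1}^sf_jx^j .$$
Let $\alpha_s\in xk_s[[x]]$ be the solution of $\phi(\alpha_s)=f$. Its coefficients are polynomials in the indeterminates. The polynomial $\phi(X)-f(x)$ is linear in $f_1$ with coprime coefficients, so it is irreducible. Thus $\alpha_s$ has degree $n$ over $k_s(x)$, and $h(\alpha_s)=s$.

**Proposition 5.** *Fix $n,d\ge1$ and $C,\delta>0$. For all large $s$, we have $\operatorname{def}_{\alpha_s}(d,h)\le\delta s$ for $1\le h\le Cs$.*

*Proof.* Write $S_s(h)=S_{\alpha_s}(d,h)$ and $\rho_s(h,t)=|S_s(h)\cap[0,t)|$. By (4), $\rho_s(h,t)$ is the rank of a matrix of polynomials in the indeterminates. Specializing them in any field containing $F$ cannot increase this rank.

*Step 1: if $t\in S=S_s(h)$ and $p\nmid\binom tj$, then $j\in S$.*

Let $z$ be a new variable. Over $k_s((z))$, the series $\alpha^*(x)=\alpha_s(z+x)-\alpha_s(z)$ satisfies
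$$\phi(\alpha_s(z)+\alpha^*)-\phi(\alpha_s(z))=f(z+x)-f(z).$$
Dividing by $\phi'(\alpha_s(z))\ne0$ shows that $\alpha^*$ is a specialization of $\alpha_s$.

For each $j\in S$ choose a series $G_j=x^j+\cdots$ that is the value at $\alpha_s$ of an element of $V(d,h)$. The space $V(d,h)$ is invariant under constant translations of $x$ and $X$. So each $G_j(z+x)$ is the value at $\alpha^*$ of an element of $V(d,h)$ over $k_s((z))$. These series therefore have rank at most $\rho_s(h,t)$ modulo $x^t$.

The same holds for the series $z^{-j}G_j(z+zx)$. Their coefficients lie in $k_s[[z]]$, and at $z=0$ they become $(1+x)^j$. Hence the $\rho_s(h,t)+1$ polynomials $(1+x)^j$ with $j\in S\cap[0,t]$ are dependent modulo $x^t$. They are independent polynomials of degree at most $t$, so their span contains $x^t=((1+x)-1)^t$. Expanding proves Step 1.

Let $p\nmid J$. By Lucas's theorem, $p\nmid\binom t{p^i}$ for $Jp^i\le t<(J+1)p^i$. So Step 1 gives
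$$|S\cap[Jp^i,(J+1)p^i)|\le|S\cap[(J-1)p^i,Jp^i)|.\tag{8}$$

*Step 2: passage to a limit.*

The function $\rho_s(h,t)$ is non-decreasing in $s$, $h$ and $t$. Specializing the generic polynomial of degree $bs$ to $f(x^b)$, and separating exponents modulo $b$, gives $\rho_{bs}(bh,bt)\ge b\rho_s(h,t)$. Consequently, for fixed real $\eta>0$, the limit
$$\Phi(\tau)=\lim_{s\to\infty}\rho_s(\lfloor\eta s\rfloor,\lfloor\tau s\rfloor)/s$$
exists for every $\tau\ge0$. Indeed, taking $b=\lfloor s/s_0\rfloor$ shows that the lower limit is at least the term of index $s_0$, for every large $s_0$.

If $P\in V(d,h)$ and $P(\alpha_s)\ne0$, then $P(\alpha_s)$ divides the nonzero resultant $\operatorname{Res}_X(P,\phi-f)$ in $k_s[[x]]$. This resultant has degree at most $nh+ds$. So the sets $s^{-1}S_s(\lfloor\eta s\rfloor)$ are uniformly bounded. By Lemma 2, the endpoints of their intervals converge along a subsequence. It follows that $\Phi(\tau)$ is the length of $\Sigma\cap[0,\tau]$, where $\Sigma\subset[0,\infty)$ is a finite disjoint union of compact intervals of positive length. The total length of $\Sigma$ is $\Delta_1(d,\eta)$.

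For any real $\vartheta>0$, apply (8) with $s=\lfloor p^i/\vartheta\rfloor$ and let $i\to\infty$. We get
$$\Phi((J+1)\vartheta)-\Phi(J\vartheta)\le\Phi(J\vartheta)-\Phi((J-1)\vartheta)\qquad(p\nmid J).$$
Suppose a component of $\Sigma$ had left endpoint $\tau>0$. Taking $J$ large and prime to $p$, and $\vartheta=\tau/J$, would give $\vartheta\le0$. Thus $\Sigma=[0,\Delta_1(d,\eta)]$. In other words,
$$\text{only }o(s)\text{ elements of }S_s(\lfloor\eta s\rfloor)\text{ exceed }\Delta_s(d,\eta s).\tag{9}$$

*Step 3: conclusion.*

Put $\delta_1=\delta/(3d+3)$. Given $h\le Cs$, choose $\eta\in\delta_1\mathbb Z$ with $h+\delta_1s\le\eta s<h+2\delta_1s$. Only finitely many values of $\eta$ occur. If $t\in S_s(h)$, multiplying by powers of $x$ shows that $[t,t+\delta_1s]\subset S_s(\lfloor\eta s\rfloor)$. For large $s$, (9) therefore forces
$$t\le\Delta_s(d,\eta s)\le\Delta_s(d,h)+2\delta s/3 .$$
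The proposition follows. ∎

We now transfer this to the finite field.

**Proposition 6.** *Fix $1\le n\le D$, $C\ge2$ and $0<\delta\le1$. For arbitrarily large $\sigma$ there is $\beta\in\mathfrak m$ with minimal polynomial*
$$Q_0(x,X)=X+\sum_{i=2}^nx^{k_i}X^i-f_0(x),\qquad f_0\in xF[x],\quad\deg f_0=\sigma,\quad 2n\le k_i\le\delta\sigma,$$
*such that $\operatorname{def}_\beta(d,h)\le\delta\sigma$ for all $d\le D$ and $h\le C\sigma$.*

*Proof.* Take $s\ge4(D+1)/\delta$ so large that, by Proposition 5,
$$t(d,h):=\max S_{\alpha_s}(d,h)+1\le\Delta_s(d,h)+\delta s/2\qquad(d\le D,\ h\le2Cs).$$
For each such pair $(d,h)$, the matrix in (4) with $t=t(d,h)$ has a nonzero minor of size $\Delta_s(d,h)$.

Let $\lambda$ be an indeterminate. A nonzero polynomial cannot vanish on a product of infinite sets. So we can specialize $\phi_i=\lambda^{k_i}$ and $f_j=\lambda^{l_j}$, with all exponents at least $2n$, keeping all these minors nonzero. Rename the variable $x$ as $u$. We obtain
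$$\tilde Q=X+\sum_i\lambda^{k_i}X^i-\sum_j\lambda^{l_j}u^j$$
with a root $\tilde\beta\in uF[\lambda][[u]]$. The multiples of $\tilde Q$ in $V(d,h)$ have codimension $\Delta_s(d,h)$, so they make up the whole kernel of the specialized matrix. Thus, for $\tilde P\in V(d,h)$ over $F(\lambda)$,
$$\tilde P(\tilde\beta)\equiv0\pmod{u^{t(d,h)}}\ \Longrightarrow\ \tilde Q\mid\tilde P.\tag{10}$$

Let the integer $E\ge1$ bound the $\lambda$-degree of the coefficient of $u^j$ in $\tilde\beta^i$, for all $i\le D$ and $j<\max t(d,h)$. Choose an integer $R$ larger than $2Cs(D+1)E$ and all the $k_i$ and $l_j$. Substitute $\lambda=x$ and $u=x^R$ in $\tilde Q$ and $\tilde\beta$. This gives a polynomial $Q_0$ of the required shape, with $\sigma=Rs+l_s$, and a root $\beta\in\mathfrak m$.

Let $d\le D$, $h'\le C\sigma$ and $P\in V(d,h')$. Put $h=\lceil h'/R\rceil+1\le2Cs$ and $t=t(d,h)$. We claim that
$$v(P(\beta))\ge Rt\ \Longrightarrow\ Q_0\mid P\text{ in }K[X].\tag{11}$$

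There is a nonzero $A\in F[x]$ of degree less than $R$ such that $AP\in V(d,hR)$ has no monomial whose $x$-exponent lies in $[R-E,R)$ modulo $R$. This is because the requirement consists of at most $(d+1)hE<R$ linear conditions. Then $AP=\tilde P(x,x^R,X)$, where $\tilde P\in F[\lambda,u,X]$ has $\deg_\lambda\tilde P<R-E$ and $\deg_u\tilde P<h$.

Write $\tilde P(\tilde\beta)=\sum_jg_j(\lambda)u^j$. For $j<t$ we have $\deg g_j<R$, so the terms $g_j(x)x^{Rj}$ with $j<t$ involve disjoint sets of exponents, all below $Rt$. If $v(P(\beta))\ge Rt$, these terms all vanish. Then $\tilde Q\mid\tilde P$ by (10), and substituting proves (11).

The minimal polynomial of $\beta$ divides $Q_0$, so it lies in $V(n,\sigma+1)$. By (11) it is divisible by $Q_0$. Since $Q_0$ is primitive, it is the minimal polynomial. Finally, (11) gives
$$\max S_\beta(d,h')+1\le Rt\le\Delta_\sigma(d,h')+2(d+1)R+\delta\sigma/2\le\Delta_\sigma(d,h')+\delta\sigma.\qquad∎$$

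## 5. Inserting an approximant

Proposition 6 says nothing useful when $h$ is very small compared with $\sigma$, and it does not control the position of $\beta$. The next lemma lets us deal with both problems. It says that if many of the points $g+c\theta$ admit small polynomial values, then so does $\theta$.

**Lemma 7.** *Let $g,\theta\in\mathcal O$, and let $c_1,\dots,c_J\in F[x]$ be distinct and of degree at most $e$. Suppose that for each $i$ there is $0\ne P_i\in V(d,h)$ with $v(P_i(g+c_i\theta))\ge t$. Let $h_1$ be a positive integer with*
$$Jh_1>d(d+1)(h+h_1+de).$$
*Then some nonzero $P\in V(d,h+h_1+(J+d)e)$ satisfies $v(P(\theta))\ge t$.*

*Proof.* For $A_1,\dots,A_J\in F[x]$ of degree less than $h_1$, put
$$R_j=\sum_iA_ic_i^{\,j}P_i\in V(d,h+h_1+je)\qquad(j\ge0).$$
By counting dimensions, we can choose the $A_i$, not all zero, so that $R_0=\dots=R_{d-1}=0$. By Vandermonde's determinant, $R_j\ne0$ for some $j<J$. Therefore
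$$k=\min\{j-\deg_XR_j:R_j\ne0\}$$
satisfies $0\le k<J$. We have $\deg_XR_{k+j}\le j$ for $0\le j\le d$, with equality at least once.

So the $j$-th Hasse derivative $R_{k+j}^{[j]}$ with respect to $X$ is an element $\psi_j$ of $F[x]$, namely the coefficient of $X^j$ in $R_{k+j}$. The $\psi_j$ are not all zero. Taylor's formula gives
$$\sum_iA_ic_i^kP_i(g+c_i\theta)=\sum_{j=0}^dR_{k+j}^{[j]}(g)\,\theta^j=\sum_{j=0}^d\psi_j\theta^j .$$
The left side has valuation at least $t$. Take $P=\sum_j\psi_jX^j$. ∎

**Proposition 8.** *Fix $1\le n\le D$, $0<\varepsilon\le1/2$ and $C\ge1$. There are positive integers $a,b,e_0$, with $b\ge(D+2)a$, that have the following property.*

*Let $e\ge e_0$ be an integer, and put $H=ae$ and $s=be$. Let $B\subset\mathfrak m$ be a ball of level at most $e$, and let $G\subset B$ have density at least $1/2$. Then there is $\alpha\in B$ of degree $n$, with $h(\alpha)=s$, such that:*

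*(a) $\alpha$ is congruent modulo $x^{(D+2)H}$ to a point of $G$;*

*(b) its minimal polynomial $\sum_i\chi_iX^i$ satisfies $v(\chi_1)=0$, $v(\chi_i)\ge ne$ for $i\ge2$, and $\deg\chi_i\le s/2$ for $i\ge1$;*

*(c) for each integer $m\in[s,Cs]$, the points of the ball $B'=\alpha+x^m+x^{m+1}\mathcal O$ that are $\varepsilon$-good away from $\alpha$ at every $h\ge H$ form a set $G'$ of density at least $1-\varepsilon$.*

Since $m\ge s\ge(D+2)H$, it follows that $B'\subset B$ and that
$$\text{every point of }B'\text{ is congruent modulo }x^{(D+2)H}\text{ to a point of }G.\tag{12}$$

*Proof.* Put $C'=6DC/\varepsilon$. Let $\delta>0$ be sufficiently small in terms of $D$ and $\varepsilon$. Implied constants in this proof depend only on $D$.

Apply Proposition 6 with $3C'$ and $\delta^3$ in place of $C$ and $\delta$, obtaining $\beta$ with $\sigma\ge\delta^{-4}$. Put $a=\lceil\delta^2\sigma\rceil$ and $b=\sigma+n+1$. Then $b\ge(D+2)a$, and
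$$e\le\delta^2H,\qquad\delta^3\sigma e\le\delta H,\qquad H\le2\delta^2\sigma e.$$

Let $\beta_e=\beta(x^e)$. Write $P\in V(d,h)$ as $\sum_{j<e}x^jP_j(x^e,X)$, with $P_j\in V(d,\lceil h/e\rceil)$. Then $v(P(\beta_e))=\min_j\bigl(j+e\,v(P_j(\beta))\bigr)$. Hence $\beta_e$ has degree $n$, and no nonzero element of $V(d,\sigma e)$ vanishes at it. Moreover, for $d\le D$ and $h\le2C'\sigma e$,
$$v(P(\beta_e))\le\Delta_s(d,h)+O(\delta H)\qquad\text{if }P\in V(d,h)\text{ and }P(\beta_e)\ne0.\tag{13}$$

Choose $g$ uniformly among the polynomials in $x$ of degree less than $(D+2)H$ that lie in $B$. Independently, choose $c$ uniformly among the polynomials of degree $e$ with $c(0)\ne0$. There are at least $2^{e-1}$ choices of $c$. Put
$$\theta=x^e\beta_e,\qquad\alpha=g+c\theta .$$

*Property (a).* For each $c$, the class of $\alpha$ modulo $x^{(D+2)H}$ is uniformly distributed among the classes contained in $B$. So (a) holds with probability at least $1/2$.

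*Property (b).* The series $\alpha$ has degree $n$ and is a root of
$$c^{n-1}(X-g)+\sum_{i=2}^nc^{n-i}x^{(k_i-i+1)e}(X-g)^i-c^nx^ef_0(x^e).$$
The leading coefficient is a power of $x$ (equal to $1$ if $n=1$), and the coefficient of $X$ is prime to $x$. So this polynomial is primitive, and it is the minimal polynomial. Its last term has $x$-degree $s$. All other terms have $x$-degree $O(H)$, which is at most $s/2$. Also $k_i-i+1\ge n$. Thus $h(\alpha)=s$ and (b) holds for every choice of $g$ and $c$.

*The defect of $\alpha$.* We show that, with probability greater than $1/2$,
$$\operatorname{def}_\alpha(d,h)\le\varepsilon h/3\qquad(d\le D,\ H\le h\le C's).\tag{14}$$

First let $\delta\sigma e\le h\le C's$. For $P\in V(d,h)$, the polynomial $P(g+cx^eX)$ lies in $V(d,h+O(H))$, and its value at $\beta_e$ is $P(\alpha)$. By (13), $\operatorname{def}_\alpha(d,h)=O(H)=O(\delta h)$. So (14) always holds in this range.

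Now let $H\le h<\delta\sigma e$, so that $|S_\alpha(d,h)|=(d+1)h$. Fix $g$, $d$ and $h$, and suppose that the inequality in (14) fails for $J=\lceil3D(D+1)/\delta\rceil$ values of $c$. Apply Lemma 7 with $h_1=\lceil\delta h\rceil$. Since $(J+d)e=O(\delta H)$, we obtain a nonzero $P\in V(d,h+O(\delta h))$ with
$$v(P(\theta))\ge(d+1+\varepsilon/3)h-1.$$
But $P(x^eX)$ also lies in $V(d,h+O(\delta h))\subset V(d,\sigma e)$, so it does not vanish at $\beta_e$. By (13), $v(P(\theta))\le(d+1)h+O(\delta h)$. This is a contradiction for small $\delta$.

Summing over $d$ and $h$, the probability that (14) fails is at most $DJ\sigma e/2^{e-1}$. This is less than $1/2$ for large $e$. We may therefore fix $\alpha$ satisfying (a), (b) and (14).

*Property (c).* Apply Proposition 4 with $r=1$ and $M(Y)=\alpha+x^{m-1}Y$. For $H\le h\le C's$, use part (a) with $z=\alpha$. For $h>C's$, use part (b), noting that $C's\ge3D(m+D)/\varepsilon$. The ball $B'$ has density $1/q$ in $M(\mathfrak m)$. So the discarded points have density at most $\varepsilon$ in $B'$ once $e_0$ is large. ∎

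### Proof of Theorem C

Put $W_n=\omega_n+1$. Choose a sequence $(n_j)_{j\ge1}$ with $n_j\le j$ that takes every positive integer value infinitely often. Start with $B_0=G_0=\mathfrak m$.

At step $j$, apply Proposition 8 to $(B_{j-1},G_{j-1})$ with
$$n=n_j,\qquad D=j,\qquad\varepsilon=1/(j+1),\qquad C=j+1,$$
and with $e$ sufficiently large. This gives $\alpha_j$, $H_j$ and $s_j$. Take $m_j=\lfloor\min(W_{n_j},j+1)\,s_j\rfloor$, and let $(B_j,G_j)$ be the pair $(B',G')$ from (c). Then $H_{j+1}>m_j>H_j$.

Let $\xi$ be the common point of the nested balls $B_j$. Then $v(\xi-\alpha_j)=m_j$. By (12) at step $j+1$,
$$v(P(\xi))<\Bigl(d+1+\frac1{j+1}\Bigr)h\tag{15}$$
whenever $d\le j$, $H_j\le h\le H_{j+1}$, $P\in V(d,h)$ and $P(\alpha_j)\ne0$.

A fixed nonzero $P$ meets these conditions for large $j$, with $d=j$ and $h=H_j$. So $\xi$ is transcendental.

Fix $d$, and let $P$ be irreducible of degree at most $d$ with $h(P)$ large. Choose $j$ with $H_j\le h(P)+1\le H_{j+1}$. If $P(\alpha_j)\ne0$, then (15) applies with $h=h(P)+1$, and $d+1\le W_d$. Otherwise $P$ is the minimal polynomial of $\alpha_j$, so $n_j\le d$, and (3) gives $v(P(\xi))=m_j\le W_d\,h(P)$.

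This verifies the first condition of Lemma 1 with $W=W_d$. The $\alpha_j$ with $n_j=d$ verify the second. ∎

## 6. Algebraic series: proofs of Theorems A and B

We construct $\xi$ as a solution of $\xi=M(\xi^r)$ with $r=p^k$, treating two cases together.

### 6.1. Two families of maps

For even $L\ge4$, define a finite set $\mathcal M(L)$ as follows.

**Case A.** It consists of the continued fraction maps
$$M(Y)=[0;\pi_1,\dots,\pi_{l-1},\pi_l+Y]=\frac{p_l+p_{l-1}Y}{q_l+q_{l-1}Y}.$$
Here the $\pi_i\in F[T]$ are non-constant, $\sum\deg_T\pi_i=L/2$, and the $p_i/q_i$ are the convergents. Call $M$ *special* if $\deg_T\pi_l=1$.

**Case B.** It consists of the maps $M(Y)=A+x^LY$ with $A\in xF[x]$ and $\deg A\le L$. Call $M$ *special* if $\deg A=L-1$.

In both cases the following properties hold.

- **(M1)** Each $M\in\mathcal M(L)$ has the form (6), with $\mu_i\in F[x]$ of degree at most $L$. On $\mathfrak m$ it multiplies distances by $q^{-L}$. It maps $\mathfrak m$ onto a ball of level $L+1$ in $\mathfrak m$, preserving densities.
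- **(M2)** For fixed $L$, these balls are disjoint. Their union has density at least $1/2$ in $\mathfrak m$. The union of the balls of the special maps has density at least $q^{-2}$.
- **(M3)** If $M_1\in\mathcal M(L_1)$ and $M_2\in\mathcal M(L_2)$, then $M_1\circ M_2\in\mathcal M(L_1+L_2)$. The composite is special if $M_2$ is.

These are immediate in Case B. In Case A they are standard properties of continued fractions. For (M1), multiply the numerator and denominator by $x^{L/2}$. For (M2), there are $(q-1)q^j$ polynomials of degree $j$, which gives the densities $(q-1)/q$ and $((q-1)/q)^2$.

### 6.2. Parameters

In Case A put $N=1$, $\kappa=1/2$ and $W_1=\dots=W_D=w+1$. In Case B put $N=D$, $\kappa=1$ and $W_n=\omega_n+1$. Choose $0<\varepsilon<1/(6q^2)$ such that
$$d+1+3\varepsilon\le W_d\qquad(1\le d\le D).$$
For $1\le n\le N$, let $a_n,b_n$ be the constants of Proposition 8 for $n$, $D$, $\varepsilon$ and $C=2W_D$.

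For a positive integer $\ell$ put
$$H_0=\lceil(D+2)^2/\varepsilon\rceil\,\ell,\qquad e_1=3(D+2)H_0,$$
and, for $1\le n\le N$,
$$H_n=a_ne_n,\qquad s_n=b_ne_n,\qquad m_n=W_n(s_n+\kappa\ell)-\ell,\qquad e_{n+1}=2m_n.$$
These numbers are fixed rational multiples of $\ell$. We restrict $\ell$ to the multiples of a fixed integer, so that they are all integers and $2(D+2)\mid\ell$. Since $W_n>2$, we have $2s_n<m_n\le Cs_n$.

For $r=p^k$ put
$$L=(r-1)\ell,\qquad L_1=2m_N,\qquad L_2=L-L_1,\qquad H_{N+1}=L/(D+2).$$
Fix any $k$ so large that
$$D(D+2)L_1\le\varepsilon H_{N+1}.\tag{16}$$
This condition does not depend on $\ell$. We then have $H_0<H_1<\dots<H_{N+1}\le rH_0$.

Finally, take $\ell$ sufficiently large. Below, $o(1)$ refers to $\ell\to\infty$.

### 6.3. Construction

*The initial ball.* Let $\Gamma$ be the set of points of $\mathfrak m$ that are $(\varepsilon/4)$-good at every $h\ge H_0$. It has density $1-o(1)$, by Proposition 4(b) for the identity map and exponent $1$. If $z\in\Gamma$, no nonzero polynomial of degree at most $D$ vanishes at $z$, and
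$$\operatorname{def}_z(d,h)\le\varepsilon h/4+1\le\varepsilon h/3\qquad(d\le D,\ h\ge H_0).$$

Let $\mathcal N$ be the set of special $M_2\in\mathcal M(L_2)$ whose balls meet $\Gamma$. These balls cover density at least $q^{-2}-o(1)$. Say that $M_2\in\mathcal N$ *suits* $y\in\mathfrak m$ if $M_2(y^r)$ is $\varepsilon$-good at every $h\ge H_{N+1}$.

By Proposition 4(a), each $M_2\in\mathcal N$ suits a set of $y$ of density $1-o(1)$, uniformly in $M_2$. By averaging, the set $\Gamma'$ of those $y\in\Gamma$ that are suited by at least half of $\mathcal N$ has density $1-o(1)$.

Choose a ball $B_0\subset\mathfrak m$ of level $e_1$ in which $G_0=\Gamma'\cap B_0$ has density at least $1/2$, and fix $y_0\in G_0$. Then
$$\text{the balls of the maps that suit }y_0\text{ cover density at least }1/(3q^2)>2\varepsilon.\tag{17}$$

*The approximants.* For $n=1,\dots,N$, apply Proposition 8 to $(B_{n-1},G_{n-1})$ with $e=e_n$ and $m=m_n$. We obtain $\alpha_n$ of degree $n$ with $h(\alpha_n)=s_n$, and a pair $(B_n,G_n)$. The ball $B_n$ has level $m_n+1\le e_{n+1}$, as the next step requires.

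*The map $M$.* We claim that the balls $M_1(\mathfrak m)$ with $M_1\in\mathcal M(L_1)$ that lie in $B_N$ cover at least half of $B_N$. In Case B they cover all of it.

In Case A, the denominator of $\alpha_1$ has $T$-degree $s_1$, and $m_1>2s_1$. By Legendre's criterion, each point of $B_1$ has $\alpha_1$ as a convergent, and the next convergent has denominator of degree $m_1-s_1$. Since $2m_1-2s_1>m_1$, it follows that $B_1$ is a union of balls of maps in $\mathcal M(2m_1-2s_1)$. Composing these maps with those in $\mathcal M(2s_1)$ and using (M2) proves the claim.

Hence there is $M_1\in\mathcal M(L_1)$ such that $M_1(\mathfrak m)\subset B_N$ and $G_N$ has density at least $1-2\varepsilon$ in $M_1(\mathfrak m)$. By (17), some $M_2$ suits $y_0$ and has $M_1(M_2(\mathfrak m))\cap G_N\ne\emptyset$.

Put $M=M_1\circ M_2$, a special element of $\mathcal M(L)$. Let $\xi$ be the fixed point of the contraction $y\mapsto M(y^r)$ of $\mathfrak m$. Then $\xi\in B_N\subset\dots\subset B_0$, and so $v(\xi-\alpha_n)=m_n$ for $1\le n\le N$.

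**Lemma 9.** *For each integer $h\in[H_0,2rH_0]$ there is $n\in\{1,\dots,N\}$ such that $\xi$ is $2\varepsilon$-good at $h$ away from $\alpha_n$.*

*Proof.* For $0\le n\le N$, the point $\xi$ is congruent modulo $x^{(D+2)H_{n+1}}$ to a point of $G_n$. For $n<N$ this is (12). For $n=N$ it holds because $M(\mathfrak m)$ has level $L+1$ and meets $G_N$. This proves the lemma for $H_0\le h\le H_{N+1}$.

Now let $H_{N+1}\le h\le2rH_0$. Put $\zeta=M_2(\xi^r)$, so that $\xi=M_1(\zeta)$. Since $\xi,y_0\in B_0$, we have $\zeta\equiv M_2(y_0^r)$ modulo $x^{re_1}$. As $re_1=3(D+2)rH_0$, the point $\zeta$ is $\varepsilon$-good throughout $[H_{N+1},3rH_0]$.

For $0\ne P\in V(d,h)$ we have $0\ne P^{M_1}\in V(d,h+DL_1)$. By (16), $h+DL_1\le3rH_0$ and
$$v(P(\xi))=v(P^{M_1}(\zeta))<(d+1+\varepsilon)(h+DL_1)\le(d+1+2\varepsilon)h.\qquad∎$$

### 6.4. The degree of $\xi$

In Case A, $\xi=[0;\pi_1,\dots,\pi_l,\pi_1^r,\dots,\pi_l^r,\pi_1^{r^2},\dots]$ is irrational and of Class IA. We find its degree as in [5] and [9, Lemma 3.11]. It is a root of
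$$q_{l-1}X^{r+1}-p_{l-1}X^r+q_lX-p_l .$$
Since $M$ is special, the Newton polygon of this polynomial divided by $q_l$ has an edge from $(1,0)$ to $(r+1,1)$. So over $F((x))$ the polynomial is $X-\xi$ times an irreducible factor of degree $r$. As $\xi\notin K$, it is irreducible over $K$. Thus $\deg\xi=r+1$.

In Case B, $\xi'=x^\ell\xi$ satisfies $\xi'-\xi'^{\,r}=x^\ell A$. The right side has degree $r\ell-1$, which is prime to $r$. At the place $x=\infty$, every root therefore has valuation $-(r\ell-1)/r$, which forces ramification index $r$. Thus $\deg\xi=r$.

### 6.5. The exponents of $\xi$

Let $M^{(r^j)}\in\mathcal M(r^jL)$ be obtained by raising the coefficients of $M$ to the power $r^j$. For $i\ge1$ put $\varrho=r^i$, $\Lambda=(\varrho-1)\ell$ and
$$\Psi_i=M\circ M^{(r)}\circ\dots\circ M^{(r^{i-1})}\in\mathcal M(\Lambda).$$
Then $\xi=\Psi_i(\xi^\varrho)$.

*The constructed approximants.* Put $\alpha_{n,i}=\Psi_i(\alpha_n^\varrho)$. Since $\alpha_n$ is separable over $K$ by Proposition 8(b), $\alpha_{n,i}$ has degree $n$. By (M1),
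$$v(\xi-\alpha_{n,i})=\Lambda+\varrho m_n=\varrho W_n(s_n+\kappa\ell)-\ell.\tag{18}$$
We claim that
$$h(\alpha_{n,i})=\varrho s_n+\kappa\Lambda=\varrho(s_n+\kappa\ell)-\kappa\ell,\tag{19}$$
and that the coefficient of $X$ in the minimal polynomial $Q_{n,i}$ of $\alpha_{n,i}$ is a unit of $\mathcal O$.

In Case A, $\alpha_{1,i}\in\mathfrak m$ is rational, so the second assertion is clear. Its denominator has $T$-degree equal to the sum of the degrees of its partial quotients, which is $\Lambda/2+\varrho s_1$.

In Case B, write $\Psi_i(Y)=A_i+x^\Lambda Y$, and let $\sum_j\chi_jX^j$ be the minimal polynomial of $\alpha_n$. Then $\alpha_{n,i}$ is a root of
$$\sum_{j=0}^n\chi_j^\varrho\,x^{(1-j)\Lambda}(X-A_i)^j .$$
By Proposition 8(b) and $e_n\ge\ell$, this polynomial lies in $F[x,X]$, and its coefficient of $X$ is prime to $x$. Any other prime dividing all its coefficients would divide every $\chi_j$. So it is primitive, and it equals $Q_{n,i}$. The term $j=0$ has $x$-degree $\varrho s_n+\Lambda$, and the others have $x$-degree at most $\varrho s_n/2+\Lambda$. This proves the claim.

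By (3), (18) and (19),
$$\frac{v(Q_{n,i}(\xi))}{h(Q_{n,i})}=\frac{v(\xi-\alpha_{n,i})}{h(\alpha_{n,i})}\longrightarrow W_n\qquad(i\to\infty).\tag{20}$$

*All other polynomials.* Fix $d\le D$. Let $P$ be irreducible of degree at most $d$, with $h(P)\ge rH_0$, and suppose that $P$ vanishes at no $\alpha_{n,i}$. Choose $i\ge1$ so that $\varrho=r^i$ satisfies $\varrho H_0\le h(P)<r\varrho H_0$. Put
$$h=\lfloor h(P)/\varrho\rfloor+D\ell+1\in[H_0,2rH_0].$$
The polynomial $P^{\Psi_i}$ has $x$-degree at most $h(P)+D\varrho\ell$. Since $F$ is perfect, we can write
$$P^{\Psi_i}(X^\varrho)=\sum_{j=0}^{\varrho-1}x^jP_j(X)^\varrho,\qquad P_j\in V(d,h).$$
At $X=\xi$, the nonzero terms have valuations that are distinct modulo $\varrho$. So
$$v(P(\xi))=\min_j\bigl(j+\varrho\,v(P_j(\xi))\bigr).$$

Take $n$ as in Lemma 9 for this $h$. Since $P(\alpha_{n,i})\ne0$, some $P_j(\alpha_n)$ is nonzero. Therefore
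$$\begin{aligned}v(P(\xi))&<\varrho\bigl(1+(d+1+2\varepsilon)h\bigr)\\&\le(d+1+2\varepsilon)h(P)+(D+2)^2\varrho\ell\\&\le(d+1+3\varepsilon)h(P)\le W_d\,h(P),\end{aligned}$$
where we used $(D+2)^2\ell\le\varepsilon H_0$.

The remaining irreducible polynomials of degree at most $d$ and large height are the $Q_{n,i}$ with $n\le d$. For them we have (20), and $W_n\le W_d$. So the first condition of Lemma 1 holds with $W=W_d$. The second follows from (20), with $n=1$ in Case A and $n=d$ in Case B.

Hence $w_d(\xi)=w_d^*(\xi)=W_d-1$ for every $d\le D$. Together with §6.4, this proves Theorems A and B. ∎
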